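\documentclass[11pt,a4paper,fleqn]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{corollary}[theorem]{\bf Corollary}
\newtheorem{claim}[theorem]{\bf Claim}
\newtheorem{question}{\bf Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{\bf Definition}
\numberwithin{equation}{section}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Ex}{\mathbb{E}}

\begin{document}
\title{{\Large Multicolor Degree Ramsey Number of Odd Cycles}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The $r$-color degree Ramsey number $R_\Delta(H,r)$ of a graph $H$ is the least maximum degree of a graph whose edges cannot be colored with $r$ colors without creating a monochromatic copy of $H$. For odd $n$, Kinnersley, Milans and West showed that $R_\Delta(C_n,r)\geq 2^r+1$, and Jiang, Milans and West showed that $R_\Delta(C_n,2)\leq 3458$. For long odd cycles, a construction of Brada\v{c}, Dragani\'c and Sudakov gives $R_\Delta(C_n,r)=O(r2^{5r})$.

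\noindent
In this paper, we determine the degree Ramsey number of long odd cycles asymptotically. We prove that if $n$ is odd and sufficiently large in terms of $r$, then
\[
R_\Delta(C_n,r)=\big(3+2\sqrt2-o(1)\big)2^r,
\]
where the error term tends to zero as $r\to\infty$. We also prove that $6\leq R_\Delta(C_n,2)\leq 9$ for every sufficiently large odd $n$.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
Let $G$ and $H$ be graphs and let $r\geq2$ be an integer. The notation $G\longrightarrow(H)_r$ means that, however the edges of $G$ are colored with $r$ colors, some color class contains a copy of $H$. By Ramsey's theorem such a graph $G$ always exists, and one may ask how small it can be. Counting vertices leads to the Ramsey number of $H$, and counting edges leads to its size-Ramsey number. Burr, Erd\H{o}s and Lov\'asz \cite{BEL} considered several other parameters of $G$, among them the maximum degree. The \textit{degree Ramsey number} of $H$ is
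\[
R_\Delta(H,r)=\min\{\Delta(G): G\longrightarrow(H)_r\}.
\]
Here the order of $G$ is unrestricted, so $R_\Delta(H,r)$ may stay bounded while $H$ grows. This happens for trees of bounded degree \cite{KMW} and for their closed blowups \cite{HMR}. We refer to \cite{CM} for a recent account.

Cycles have received particular attention. Kinnersley, Milans and West \cite{KMW} proved that $R_\Delta(C_4,2)=5$. Kang and Perarnau \cite{KP} showed that $R_\Delta(C_4,r)=\Theta(r^2)$, and Tait \cite{Tait} found the order of magnitude for $C_6$ and $C_{10}$. Jiang, Milans and West \cite{JMW} proved that $R_\Delta(C_n,2)$ is at most $96$ for even $n$ and at most $3458$ for odd $n$, and they gave a bound polynomial in $r$ for all even cycles.

For odd cycles the dependence on $r$ is exponential. A graph of chromatic number at most $2^r$ is a union of $r$ bipartite graphs, and this leads to the bound $R_\Delta(C_n,r)\geq2^r+1$ of \cite{KMW}. Upper bounds for long odd cycles come from work on size-Ramsey numbers, which began with Haxell, Kohayakawa and \L uczak \cite{HKL}. The best bound that we know of is implicit in a paper of Brada\v{c}, Dragani\'c and Sudakov \cite{BDS}, who place copies of $K_{2^r+1}$ on the edges of a sparse random hypergraph. With their parameters, which were not optimized for this purpose, one obtains
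\[
2^r+1\leq R_\Delta(C_n,r)\leq O(r2^{5r})
\]
for all large odd $n$. These results leave the following question open.

\begin{question}\label{q}
How does $R_\Delta(C_n,r)$ grow with $r$ when $C_n$ is a long odd cycle?
\end{question}

In this paper, we answer Question~\ref{q} with an asymptotic formula. We prove that for every $r\geq2$ and every sufficiently large $n$,
\[
R_\Delta(C_n,r)<(3+2\sqrt2)\,2^r
\]
(Corollary~\ref{cor:upper}). We also prove that the constant is best possible: for every $\epsilon>0$ there is $K$ such that
\[
R_\Delta(C_n,r)\geq(3+2\sqrt2-\epsilon)\,2^r
\]
whenever $r$ is large and $n>K2^r$ is odd (Theorem~\ref{thm:lower}). For two colors and large odd $n$ we obtain $6\leq R_\Delta(C_n,2)\leq9$, but we do not determine the exact value.

Let us explain where the constant comes from. In our Ramsey graph each vertex lies in cliques of sizes $x_1\Delta\geq x_2\Delta\geq\cdots$, where $\sum x_i$ is about $1$. To avoid odd cycles, one would like to give distinct binary words of length $r$ to the vertices of each clique. Short odd cycles are harmless, however, so a vertex may escape from one of its cliques by devoting one color entirely to that clique. Its word then loses a letter and takes twice as much room in all the other cliques. The best balance succeeds roughly when $\Delta\leq 2^r\sum_i2^{-i}/x_i$, and the minimum of this sum is $(\sum_i2^{-i/2})^2=3+2\sqrt2$. The main work in the lower bound is to carry out this strategy in an arbitrary graph.

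\subsection{Conventions and Notations}
All graphs are finite and simple, logarithms are to base $2$, and $[k]=\{1,\dots,k\}$. The order of a graph $G$ is $|G|$, the neighborhood of a vertex $v$ is $N_G(v)$, and $N_G(U)=\bigcup_{v\in U}N_G(v)$. The subgraph induced on $U$ is $G[U]$. The length of a path is its number of edges. The \textit{$2$-core} of a graph is what remains after vertices of degree at most one are deleted for as long as possible. A \textit{monochromatic component} of an edge-colored graph is a component of one of its color classes.

A \textit{subcube} of $\{0,1\}^r$ is obtained by fixing some coordinates and leaving the others free. Two subcubes are disjoint exactly when some coordinate is fixed to $0$ in one and to $1$ in the other. By a \textit{relation} on a set $V$ we mean a reflexive and symmetric set $\Gamma\subseteq V\times V$, which we also view as a graph on $V$. We put $\Gamma(v)=\{u:(v,u)\in\Gamma\}$ and call $\max_v|\Gamma(v)|$ the \textit{degree} of $\Gamma$. Given a partition of a set, an ordered pair is \textit{crossing} if its entries lie in different parts.

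%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Tools}
This section collects the auxiliary results. The first two are standard (see, e.g., \cite{McD,MR}).

\begin{theorem}[McDiarmid's inequality]\label{thm:mcd}
Let $Y$ be a function of $L$ independent random variables such that changing one variable changes $Y$ by at most $b$. Then for every $x>0$,
\[
\Prob(Y\geq\Ex Y+x)\leq\exp\big(-2x^2/(Lb^2)\big).
\]
\end{theorem}

\begin{theorem}[Lov\'asz local lemma]\label{thm:lll}
Consider finitely many events, each of probability at most $p$ and each mutually independent of all but at most $d$ of the others. If $ep(d+1)\leq1$, then with positive probability none of them occurs.
\end{theorem}

The following theorem of Haxell, Szab\'o and Tardos is needed only for two colors.

\begin{theorem}\label{thm:hst}{\rm\cite{HST}}
There is a constant $b$ such that the vertex set of every graph of maximum degree at most $5$ can be split into two sets, each inducing a graph whose components have at most $b$ vertices.
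\end{theorem}

Our Ramsey graphs are built from partitions $\mathcal P_1,\dots,\mathcal P_k$ of a set $V$. We call the elements of $V$ \textit{points} and the parts \textit{blocks}, and we regard blocks of different partitions as different. The \textit{incidence graph} joins each point to the $k$ blocks containing it.

\begin{lemma}\label{lem:host}
For all integers $q_1,\dots,q_k\geq2$ there is $c>0$ with the following property. For every sufficiently large multiple $N$ of $q_1\cdots q_k$, there are a set $V$ with $N-\sqrt N\leq|V|\leq N$ and partitions $\mathcal P_1,\dots,\mathcal P_k$ of $V$ such that
\begin{enumerate}
\item $\mathcal P_i$ has at most $N/q_i$ blocks, each of size at most $q_i$,
\item the incidence graph has girth greater than $c\log N$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $q=\max q_i$. Independently for each $i$, order $[N]$ at random and cut it into blocks of $q_i$ consecutive points. A cycle of length $2\ell$ in the incidence graph is described by distinct points $v_1,\dots,v_\ell$, in cyclic order, and indices $i_1,\dots,i_\ell$ such that $v_j$ and $v_{j+1}$ share a block of $\mathcal P_{i_j}$. Consecutive indices differ, so the pairs with a given index are disjoint. Exposing the positions of the points one at a time, we see that for $\ell\leq N/4$ such a cycle appears with probability at most $(2q/N)^\ell$. Hence the expected number of cycles of length at most $c\log N$ is at most $\sum_{\ell\leq c\log N}(2kq)^\ell\leq\sqrt N$, provided that $c$ is small. Fix an outcome with at most $\sqrt N$ such cycles and delete a point from each.
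\end{proof}

The next lemma is a variant of the usual decomposition of a graph into expanders.

\begin{lemma}\label{lem:clean}
Let $D,t,M\geq2$ be integers and let $I$ be a graph with $|I|\leq M$ and $\Delta(I)\leq D$. One can delete at most $2M/t$ edges from $I$ so that every component $X$ of the $2$-core of the resulting graph has the following properties.
\begin{enumerate}
\item Every path on $t$ vertices in $X$ contains a vertex of degree at least $3$ in $X$.
\item If $W\subseteq V(X)$ and $A,A'\subseteq V(X)\setminus W$ are nonempty sets of size at least $2Dt|W|\log M$, then $X-W$ contains a path from $A$ to $A'$ of length at most $12Dt\log^2M$.
\end{enumerate}
\end{lemma}
\begin{proof}
Apply the following two operations to the components $X$ of the current $2$-core for as long as possible. If some path violates Property~1, delete an edge of $X$ incident with it. If some $S\subseteq V(X)$ with $|S|\leq|X|/2$ sends fewer than $|S|/(t\log M)$ edges to $V(X)\setminus S$, delete these edges.

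The first operation removes at least $t$ vertices from the $2$-core, so it is used at most $M/t$ times. In the second, charge $1/(t\log M)$ to each vertex of $S$. Whenever a vertex is charged, it leaves the $2$-core or the order of its component is at least halved. So each vertex is charged at most $\log M$ times, and the second operation deletes at most $M/t$ edges in total.

At the end Property~1 holds. For Property~2, let $S$ be a ball around $A$ in $X-W$. If $|S|\leq|X|/2$, then $S$ has at least
\[
\frac{|S|}{Dt\log M}-|W|\geq\frac{|S|}{2Dt\log M}
\]
neighbors outside $S\cup W$. Thus the ball doubles in size every $\lceil2Dt\log M\rceil$ steps, and it has more than $|X|/2$ vertices after at most $6Dt\log^2M$ steps. The same holds for $A'$, so the two balls meet.
\end{proof}

Finally, we need a criterion for two events to be nearly independent. Let $\Gamma$ be a graph whose vertices carry independent random \textit{marks}. One value of the mark is called blank, and a vertex is \textit{active} if its mark is not blank. A path is active if all its vertices are. An event is \textit{$M$-local at} a set $A$ if it is determined by the set of vertices that can be reached from $A$ by an active path of length at most $M$, together with their marks. Given $\pi>0$, for distinct vertices $u,u'$ we put
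\begin{equation}\label{eq:kappa}
\kappa(u,u')=\min\Big\{1,\ \sum_{Q}(2\pi)^{|Q|-2}\Big\},
\end{equation}
where $Q$ ranges over the paths from $u$ to $u'$ in $\Gamma$ of length at most $2M$. The proof of the following lemma is a resampling argument, which we give in Appendix~\ref{app}.

\begin{lemma}\label{lem:cov}
Suppose that every vertex is active with probability at most $\pi$. If the events $\mathcal E$ and $\mathcal E'$ are $M$-local at disjoint sets $A$ and $A'$, respectively, then
\[
\big|\Prob(\mathcal E\cap\mathcal E')-\Prob(\mathcal E)\Prob(\mathcal E')\big|\leq4\pi^2\sum_{u\in A}\sum_{u'\in A'}\kappa(u,u').
\]
\end{lemma}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Upper bound on the degree Ramsey number of cycles}
In this section, we construct Ramsey graphs for $C_n$ of maximum degree less than $(3+2\sqrt2)2^r$. The parity of $n$ plays no role.

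Fix integers $q_1,\dots,q_k\geq2$ and let $n$ be large. Let $N$ be the least multiple of $q_1\cdots q_k$ with $\log N\geq n^{1/7}$, so that $n=(1+o(1))\log^7N$. Take $V$ and $\mathcal P_1,\dots,\mathcal P_k$ from Lemma~\ref{lem:host}, and let $G$ be the graph on $V$ obtained by turning every block into a clique. Then $\Delta(G)\leq\sum_i(q_i-1)$.

We first describe the subgraphs of $G$ without a copy of $C_n$. The idea of placing cliques on a hypergraph of large girth, and correcting the length of a long cycle with odd cycles found in the cliques, is due to Brada\v{c}, Dragani\'c and Sudakov \cite{BDS}; see also the adjusters of Liu and Montgomery \cite{LM}. As in \cite{BDS,JM}, we join two vertices by growing a tree from each of them inside an expanding subgraph. The difference here is that we need information on almost every vertex in every color.

\begin{lemma}\label{lem:structure}
Let $\epsilon>0$, let $n$ be sufficiently large, and let $F$ be a spanning subgraph of $G$ with no copy of $C_n$. Then there are sets $E,W\subseteq V$ with $|E|\leq\epsilon N$, and a block $p(v)$ for each $v\in W$, with the following property. For every block $B$, the subgraph of $F$ induced on
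\[
B'=B\setminus\big(E\cup\{v\in W:p(v)=B\}\big)
\]
is bipartite and has no edge with an end in $W$.
\end{lemma}
\begin{proof}
A \textit{piece} of a block $B$ is the vertex set of a component of $F[B]$. Let $I$ be the bipartite graph joining each point to the $k$ pieces containing it. It is obtained from the incidence graph by splitting vertices, so its girth exceeds $c\log N$. Apply Lemma~\ref{lem:clean} to $I$ with $M=(k+1)N$, $D=\max\{k,q_1,\dots,q_k\}$ and $t=\lceil4(k+1)/\epsilon\rceil+1$. Let $I'$ be the resulting graph and $Y$ its $2$-core. Let $E_0$ be the set of points incident with a deleted edge, so that $|E_0|\leq\epsilon N/2$.

Call a piece $P\in V(Y)$ \textit{odd} if $F[N_Y(P)]$ contains an odd cycle. Let $E$ be the union of $E_0$ and all odd pieces, and let $W=V\setminus V(Y)$. Order the vertices of $I'$ so that those of $Y$ come last and every other vertex has at most one later neighbor. For $v\in W$, let $p(v)$ be the block to which the later neighbor of $v$ belongs, or any block if there is no such neighbor.

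Let $uv$ be an edge of $F[B']$ and let $P$ be the piece of $B$ containing it. Both $uP$ and $vP$ are edges of $I'$. Suppose that $v\in W$. Since $p(v)\neq B$, the piece $P$ precedes $v$. Then $v$ is the only later neighbor of $P$, so $u$ precedes $P$. This gives $u\in W$ and $p(u)=B$, contrary to $u\in B'$. Hence both ends of every edge of $F[B']$ lie in $Y$, and therefore so does the piece containing the edge. An odd cycle of $F[B']$ would thus lie in an odd piece, which is impossible since $B'\cap E=\emptyset$.

It remains to show that there are at most $\epsilon N/(2D)$ odd pieces. Suppose not. We shall find a copy of $C_n$ in $F$.

Some component $X$ of $Y$ contains at least $\epsilon|X|/(2D(k+1))$ odd pieces. By Property~1 of Lemma~\ref{lem:clean} and the girth condition, for $j\leq(c/3)\log N$ every directed edge of $X$ can be continued by $j$ further edges to a path of $X$ in at least $2^{\lfloor j/t\rfloor}$ ways, and these paths have distinct ends. In particular $|X|\geq N^{\Omega(1)}$. Put
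\[
\rho=\lfloor\log^{1/2}N\rfloor,\qquad h=2\lfloor\log^{1/4}N\rfloor,\qquad R=\log^3N.
\]
A ball of radius $2\rho$ in $I$ has $N^{o(1)}$ vertices. So we can greedily choose odd pieces $P_1,\dots,P_n$ in $X$ whose pairwise distances in $I$ exceed $2\rho$. The balls of radius $\rho$ around them in $I$ are disjoint trees, which we root at $P_1,\dots,P_n$. In these trees, points have odd depth and pieces have even depth.

For each $i$, fix an odd cycle in $F[N_X(P_i)]$ and two of its vertices $u_i,v_i$ that divide it into arcs whose lengths differ by one. We call $u_i$ and $v_i$ \textit{ports}. Let $T$ be the set of points of depth less than $h$ in the $n$ trees. For a port $x$, let $T(x)$ consist of $x$ and its descendants in $T$. The sets $T(x)$ are pairwise disjoint, and $T(x)$ meets $P_1\cup\dots\cup P_n$ only in $x$.

\begin{claim}\label{clm:join}
Let $x,y$ be ports of different pieces, and let $U\subseteq V\setminus(T(x)\cup T(y))$ have size at most $n$. Then $F-U$ contains a path $L$ from $x$ to $y$ of length at most $R$ with $V(L)\cap T\subseteq T(x)\cup T(y)$.
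\end{claim}

To prove the claim, let $W_0$ consist of $U\cup N_I(U)$ and all vertices of depth at most $h$ in the $n$ trees. Then $|W_0|\leq2^{O(h)}$. Descending from $x$ along edges of $X$, we can reach at least $2^{\lfloor(h-1)/t\rfloor}>(D+1)n$ pieces of depth $h$. The subtrees rooted at these pieces are disjoint, so one of them, rooted at $a$ say, avoids $U\cup N_I(U)$. Let $A$ be the set of proper descendants of $a$ reached from $a$ by descending along edges of $X$. Then $A\cap W_0=\emptyset$ and
\[
|A|\geq2^{\lfloor(\rho-h)/t\rfloor}\geq2Dt|W_0|\log M.
\]
Define $a'$ and $A'$ in the same way for $y$. By Property~2 of Lemma~\ref{lem:clean}, the sets $A$ and $A'$ are joined in $X-W_0$ by a path of length $O(\log^2N)$. Extend this path upwards in the two trees to a walk from $x$ to $y$.

Consider the pieces on this walk. Those lying between $x$ and $a$, or between $y$ and $a'$, are contained in $T(x)\cup T(y)$. The pieces $a$ and $a'$ avoid $U$, and they meet $T$ only in their parents, which lie in $T(x)\cup T(y)$. All the others are outside $W_0$, so they avoid $U\cup T$. The union of these pieces induces a connected subgraph of $F$ on $O(\log^2N)$ vertices which contains $x$ and $y$. This proves Claim~\ref{clm:join}.

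Now use the claim to join $v_1$ to $u_2$, then $v_2$ to $u_3$, and so on, each time taking for $U$ the vertex set of the earlier joining paths. Together with the shorter arcs of the first $j$ odd cycles, the first $j-1$ joining paths form a path from $u_1$ to $v_j$. Its length $\ell_j$ satisfies $\ell_1\leq D$ and $1\leq\ell_{j+1}-\ell_j\leq2R$. Stop at the first $j$ with $\ell_j\geq n-3R$. Then $\ell_j<n-R$ and
\[
n>j\geq\frac{n-3R}{2R}\geq3R.
\]
One more application of the claim joins $v_j$ to $u_1$ and gives a cycle of length between $n-3R$ and $n$. Replacing a shorter arc by the corresponding longer one adds exactly one to the length, and $j\geq3R$ such replacements are available. Hence $F$ contains $C_n$, a contradiction.
\end{proof}

We now come to the main result of this section. Its proof counts disjoint subcubes, as in Hansel's lemma \cite{Hansel}. Put $a_i=2^{-i}$ for $i\in[r]$ and $a_{r+1}=2^{-r}$. These numbers have the property that if any $w\leq r$ of them are discarded, then the sum of the rest is at least $2^{-w}$.

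\begin{theorem}\label{thm:upper}
Let $r\geq2$ and let $q_1,\dots,q_{r+1}\geq2$ be integers such that
\begin{equation}\label{eq:cond}
2^r\sum_{i=1}^{r+1}\frac{a_i}{q_i}<1.
\end{equation}
Then $R_\Delta(C_n,r)\leq\sum_{i=1}^{r+1}(q_i-1)$ for every sufficiently large $n$.
\end{theorem}
\begin{proof}
Choose $\epsilon>0$ so that the left side of \eqref{eq:cond} is less than $1-2r\epsilon$. Let $G$ be the graph defined above, with $k=r+1$, and suppose that it has an $r$-edge coloring without a monochromatic $C_n$. Lemma~\ref{lem:structure}, applied to the class of color $c$, gives $E_c$, $W_c$ and $p_c$. Let $V^*=V\setminus\bigcup_cE_c$, and for $v\in V^*$ let $w(v)$ be the number of colors $c$ with $v\in W_c$. For a block $B$, let $B^*$ be the set of $v\in B\cap V^*$ such that $p_c(v)\neq B$ whenever $v\in W_c$.

Fix $B$. For each color $c$, the edges of color $c$ inside $B^*$ form a bipartite graph, whose sides we name $0$ and $1$. Assign to $v\in B^*$ the subcube of $\{0,1\}^r$ in which coordinate $c$ is free if $v\in W_c$, and equals the side of $v$ otherwise. Any two vertices of $B^*$ are joined by an edge of some color $c$. Neither of them is in $W_c$ and they lie on different sides, so their subcubes are disjoint. Therefore
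\[
\sum_{v\in B^*}2^{w(v)}\leq2^r.
\]
Multiply this by $a_i$ when $B\in\mathcal P_i$, and sum over all blocks. A vertex $v\in V^*$ belongs to $B^*$ for all but at most $w(v)$ of its $r+1$ blocks $B$, so it contributes at least $2^{w(v)}2^{-w(v)}=1$. We obtain
\[
N-\sqrt N-r\epsilon N\leq|V^*|\leq2^r\sum_{i=1}^{r+1}a_i\frac{N}{q_i}<(1-2r\epsilon)N,
\]
which is false for large $N$. Hence $G\longrightarrow(C_n)_r$.
\end{proof}

\begin{corollary}\label{cor:upper}
For every $r\geq2$ and every sufficiently large $n$, we have $R_\Delta(C_n,r)<(3+2\sqrt2)2^r$. Moreover, $R_\Delta(C_n,2)\leq9$ for every sufficiently large $n$.
\end{corollary}
\begin{proof}
Let $\sigma=\sum_i\sqrt{a_i}=1+\sqrt2-2^{(1-r)/2}$ and $q_i=\lfloor2^r\sigma\sqrt{a_i}\rfloor+1$. Then \eqref{eq:cond} holds and $\sum_i(q_i-1)\leq2^r\sigma^2<(3+2\sqrt2)2^r$. For $r=2$, take $(q_1,q_2,q_3)=(5,4,3)$, for which the left side of \eqref{eq:cond} is $59/60$.
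\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Lower bound on the degree Ramsey number of odd cycles}
In this section, we show that the constant
\[
\gamma=3+2\sqrt2=\Big(\sum_{i\geq1}2^{-i/2}\Big)^2
\]
in Corollary~\ref{cor:upper} cannot be reduced. Our colorings avoid all long odd cycles at once.

\begin{definition}
An edge coloring is \textit{$b$-tame} if every monochromatic component is bipartite or has at most $b$ vertices.
\end{definition}

In an arbitrary graph we need a substitute for the cliques of the previous section. The following lemma will divide a neighborhood into parts that have little influence on each other, while most pairs inside a part are closely related. The proof uses a connecting argument familiar from the study of inseparable graphs (see, e.g., \cite{EMRSS}).

\begin{lemma}\label{lem:parts}
For all $K\geq1$ and $0<\eta<1$ there is $K'$ with the following property. Let $\Delta\geq1$ and let $\Gamma$ be a relation of degree at most $K\Delta$ on a finite set $V$. Then there is a relation $\Gamma'\supseteq\Gamma$ of degree at most $K'\Delta$ such that every $S\subseteq V$ with $|S|\leq\Delta$ has a partition in which
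\begin{enumerate}
\item at most $\eta\Delta^2$ crossing pairs belong to $\Gamma$,
\item at most $\eta\Delta^2$ non-crossing pairs do not belong to $\Gamma'$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\Gamma^0=\Gamma$, and obtain $\Gamma^{j+1}$ from $\Gamma^j$ by adding all pairs $(u,x)$ with $|\Gamma^j(u)\cap\Gamma^j(x)|\geq\eta^3\Delta/2$. If $\Gamma^j$ has degree at most $L\Delta$, then $\Gamma^{j+1}$ has degree at most $(L+2L^2/\eta^3)\Delta$. Let $\Gamma'=\Gamma^\ell$, where $\ell$ is the least integer with $(1-\eta/2)^\ell\leq\eta$.

Choose a partition of $S$ that maximizes
\[
\eta\cdot\#\{\text{crossing pairs}\}-\#\{\text{crossing pairs in }\Gamma\}.
\]
The partition with one part has value $0$, so Property~1 holds. By maximality, for every part $P$ and every $A\subseteq P$, at least $\eta|A||P\setminus A|$ pairs of $A\times(P\setminus A)$ belong to $\Gamma$.

For Property~2 it suffices to show that $|P\setminus\Gamma'(u)|\leq\eta\Delta$ for every part $P$ and every $u\in P$. We may assume that $|P|\geq\eta\Delta$. Let $A_j=P\cap\Gamma^j(u)$. Taking $A=\{u\}$ gives $|A_0|\geq\eta|P|\geq\eta^2\Delta$. Taking $A=A_j$, we see that at least $(\eta/2)|P\setminus A_j|$ vertices $x\in P\setminus A_j$ satisfy
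\[
|\Gamma(x)\cap A_j|\geq\eta|A_j|/2\geq\eta^3\Delta/2.
\]
All these vertices lie in $A_{j+1}$. Hence $|P\setminus A_\ell|\leq(1-\eta/2)^\ell|P|\leq\eta\Delta$.
\end{proof}

A graph of maximum degree $\Delta$ always has a random $2^J$-colorable induced subgraph that contains each vertex with probability about $2^J/\Delta$. The next lemma is the key step. It gains a factor of almost $\gamma$ when we only ask for a tame $J$-edge coloring.

Two known ideas enter the proof. One is that nearly independent systems of constraints cost their maximum rather than their sum, as in the theorem of Kelly, K\"uhn and Osthus \cite{KKO} on nearly disjoint graphs. The other is to tune each random choice so that it succeeds with an exactly prescribed probability, as with the equalizing coin flips of \cite{MR} and the contention resolution schemes of \cite{EFGT}.

\begin{lemma}\label{lem:key}
For every $0<\epsilon<1/2$ there are positive integers $J,k,K$ such that the following holds for all sufficiently large $\Delta$. Every graph $G$ with $\Delta(G)\leq\Delta$ has random vertex sets $S_1,\dots,S_k$ with these properties.
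\begin{enumerate}
\item Each $G[S_j]$ always has a $K\Delta$-tame $J$-edge coloring.
\item For every vertex $v$, we have $\frac1k\sum_{j=1}^k\Prob(v\in S_j)\geq(1-\epsilon)^6\gamma\,2^J/\Delta$.
\item Each $S_j$ is a function of independent marks on the vertices and contains only active vertices. Each vertex is active with probability at most $K/\Delta$. The event $v\in S_j$ depends only on the marks within distance $K$ of $v$ in a fixed relation $\Gamma_j$ of degree at most $K\Delta$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose positive integers $s$ and $T$ with
\begin{equation}\label{eq:sT}
\Big(\sum_{i=1}^s2^{-i/2}\Big)^2\geq(1-\epsilon)\gamma\Big(1+\frac sT\Big),
\end{equation}
and put
\[
m=4T,\quad f=\Big(\frac{\epsilon^m}2\Big)^{2^m},\quad\theta=\frac{\epsilon^mf}{8mT},\quad
M=\Big\lceil\frac{2^{m+1}T}{\epsilon f^2}\Big\rceil,\quad k=\Big\lceil\frac{2m}{\epsilon\theta}\Big\rceil.
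\]
Let $J=mM$ and $p=T/(M\Delta)$. We index both the $J$ colors and the coordinates of $\{0,1\}^J$ by $[M]\times[m]$.

\medskip\noindent\textbf{Step 1. Partitioning the neighborhoods.}
We define relations $\Gamma_1\subseteq\dots\subseteq\Gamma_{k+1}$ on $V(G)$, where $\Gamma_j$ has degree at most $K_j\Delta$ and $K_j\geq2$ depends only on $\epsilon$. Let $\Gamma_1$ consist of the pairs of equal or adjacent vertices, and let $K_1=2$. Given $\Gamma_j$, put
\[
\beta=\frac{\epsilon^m}{8JK_j},\qquad\lambda=\frac{2T}{f}\Big(\frac m\beta\Big)^m,\qquad\Lambda=J\beta+M2^J\lambda,
\]
and choose a constant $\eta>0$ with
\begin{equation}\label{eq:eta}
\eta\leq\frac\theta{2m},\qquad(8\Lambda^2+2m\Lambda)\eta\leq\frac{\epsilon^m}8.
\end{equation}
Define $\kappa$ by \eqref{eq:kappa} for the graph $\Gamma_j$ and $\pi=\Lambda/\Delta$. For each $u$ we have
\[
\sum_{u'\neq u}\kappa(u,u')\leq\sum_{\ell=1}^{2M}(K_j\Delta)^\ell(2\Lambda/\Delta)^{\ell-1}=O(\Delta).
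\]
So adding to $\Gamma_j$ all pairs with $\kappa(u,u')\geq\eta$ gives a relation of degree $O(\Delta)$. Apply Lemma~\ref{lem:parts} to this relation and $\eta$, and call the outcome $\Gamma_{j+1}$.

Call a vertex $v$ \textit{good for $j$} if at most $\theta\Delta^2/(2m)$ pairs of $N_G(v)\times N_G(v)$ lie in $\Gamma_{j+1}\setminus\Gamma_j$. Every vertex is good for all but at most $2m/\theta\leq\epsilon k$ values of $j\in[k]$. From now on we fix $j$, together with its $\beta,\lambda,\Lambda,\eta,\kappa$, and write $\Gamma=\Gamma_j$. It suffices to construct a set $S=S_j$ that satisfies Properties~1 and~3 and contains each good vertex with probability at least $(1-\epsilon)^5\gamma2^J/\Delta$.

Let $v$ be good, and take the partition of $N_G(v)$ given by the above application of Lemma~\ref{lem:parts}. At most $\theta\Delta^2/m$ of its non-crossing pairs lie outside $\Gamma$. While there are two parts of size at most $\Delta/m$, merge them. This leaves at most $m$ parts $P_1,P_2,\dots$, which we list in non-increasing order of size. They satisfy
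\begin{equation}\label{eq:cross}
\sum_{(u,u')\text{ crossing}}\kappa(u,u')\leq2\eta\Delta^2.
\end{equation}
A part $P_i$ of size greater than $2\Delta/m$ was not created by merging. For such a part, the set
\[
Z_i=\{z\in P_i:|P_i\setminus\Gamma(z)|\leq\theta\Delta\}
\]
therefore has at least $\Delta/m$ elements.

For $\tau\in[M]$, let $w(v,\tau)$ be the number of parts with $\tau p|P_i|>1-\epsilon$. Each of these parts has size greater than $\Delta/(2T)=2\Delta/m$. For $y\in\{0,1\}^J$, the \textit{subcube of the triple} $(v,\tau,y)$ is the subcube through $y$ whose free coordinates are $(\tau,1),\dots,(\tau,w(v,\tau))$. We consider triples only at good vertices.

\medskip\noindent\textbf{Step 2. The random process.}
Independently, each vertex of $G$ becomes a \textit{hub} with probability $J\beta/\Delta$, and each hub receives a uniformly random color. For every $v$,
\begin{equation}\label{eq:nohub}
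\Prob(\Gamma(v)\text{ contains a hub})\leq JK_j\beta=\epsilon^m/8.
\end{equation}
Let $v$ be good and let $w=w(v,\tau)$. We say that $v$ is \textit{ready in round $\tau$} if $\Gamma(v)$ contains exactly $w$ hubs $z_1,\dots,z_w$, where $z_i$ lies in $Z_i$ and has color $(\tau,i)$. We then call $z_1,\dots,z_w$ the hubs of $v$. By \eqref{eq:nohub},
\begin{equation}\label{eq:ready}
\Prob(v\text{ is ready in round }\tau)\geq\tfrac12(\beta/m)^m.
\end{equation}

Each triple $(v,\tau,y)$ has its own independent coin, which shows heads with a probability $\pi_{v,\tau}$ to be specified. The triple is a \textit{bid} if $v$ is ready in round $\tau$ and the coin shows heads. We define successful triples by induction on $\tau$. The triple $(v,\tau,y)$ is \textit{blocked} if its subcube meets the subcube of a successful triple $(u,\tau',y')$ with $u\in N_G(v)$ and $\tau'<\tau$. It is \textit{successful} if it is a bid and is not blocked. The process is invariant under translations of $\{0,1\}^J$, so the probabilities of these events do not depend on $y$.

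We shall choose the numbers $\pi_{v,\tau}$ round by round so that
\begin{equation}\label{eq:inv}
\begin{aligned}
&\Prob\big((v,\tau,y)\text{ is successful}\big)=p\,2^{-w(v,\tau)},\\
&\Prob\big((v,\tau,y)\text{ is a bid}\big)\leq p\,2^{-w(v,\tau)}/f,\qquad\pi_{v,\tau}\leq\lambda/\Delta.
\end{aligned}
\end{equation}
The mark of a vertex records its coins, whether it is a hub, and its color if so. The mark is blank if the vertex is not a hub and none of its coins shows heads. Thus, under \eqref{eq:inv}, a vertex is active with probability at most $\Lambda/\Delta$. By induction on $\tau$, the event that $(v,\tau,y)$ is successful is $\tau$-local at $\{v\}$ in the graph $\Gamma$.

We shall use the following observation twice.
\begin{itemize}
\item[$(*)$] Condition on $v$ being ready in round $\tau$ with given hubs $z_1,\dots,z_w$. A vertex $u\in\Gamma(z_i)$ can be ready only in round $\tau$, and then $z_i$ is one of its hubs. If $u$ lies in none of the sets $\Gamma(z_i)$, then the conditioning at most doubles the probability that a given triple at $u$ is a bid.
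\end{itemize}
The first statement follows from the definition of readiness. In the second, $\Gamma(u)$ contains no $z_i$. So the only relevant part of the condition is that $\Gamma(v)\setminus\{z_1,\dots,z_w\}$ contains no hub, and this has probability at least $1/2$.

\begin{claim}\label{clm:free}
Suppose that \eqref{eq:inv} holds in all rounds before $\tau$. Given that $v$ is ready in round $\tau$, the triple $(v,\tau,y)$ is not blocked with probability at least $f$.
\end{claim}

In proving the claim, we treat all coins of round $\tau$ and later as showing tails. Let $w=w(v,\tau)$. Let $\mathcal E_i$ be the event that $y$ lies in the subcube of no successful triple $(u,\tau',y')$ with $u\in P_i$ and $\tau'<\tau$. This event is $M$-local at $P_i$. For given $u$ and $\tau'$, exactly $2^{w(u,\tau')}$ triples have a subcube containing $y$. Hence \eqref{eq:inv} gives
\[
\Prob(\mathcal E_i)\geq1-\tau p|P_i|\geq\epsilon\qquad\text{for }i>w.
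\]
Let $\mathcal E=\bigcap_{i>w}\mathcal E_i$. For each $i>w$, apply Lemma~\ref{lem:cov} to $\mathcal E_i$ and $\bigcap_{l>i}\mathcal E_l$. Summing the errors with \eqref{eq:cross}, we get
\[
\Prob(\mathcal E)\geq\epsilon^m-8\Lambda^2\eta.
\]

Let $\mathcal R$ be the event that $v$ is ready in round $\tau$. The marks conditioned on $\mathcal R$ can be generated from unconditioned marks as follows: cancel the hubs in $\Gamma(v)$, and for each $i\leq w$ turn an independent uniformly random $z_i\in Z_i$ into a hub of color $(\tau,i)$. This can affect $\mathcal E$ in only two ways. Either $\Gamma(v)$ contained a hub, or some $z_i$ is joined to $\bigcup_{l>w}P_l$ by a path of length at most $M$ whose other vertices were all active. By \eqref{eq:cross}, the latter has probability at most
\[
\sum_{i\leq w}\frac1{|Z_i|}\sum_{z\in Z_i}\ \sum_{l>w}\ \sum_{u\in P_l}\frac\Lambda\Delta\,\kappa(z,u)\leq2m\Lambda\eta.
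\]
Together with \eqref{eq:eta} and \eqref{eq:nohub}, this shows that $\Prob(\mathcal E\mid\mathcal R)\geq\frac34\epsilon^m$.

Now let $i\leq w$. Given $\mathcal R$ and the hubs of $v$, observation $(*)$ shows that only the at most $\theta\Delta$ vertices of $P_i\setminus\Gamma(z_i)$ can cause $\mathcal E_i$ to fail. By $(*)$ and \eqref{eq:inv}, they do so with probability at most
\[
\theta\Delta\cdot M\cdot\frac{2p}f=\frac{2T\theta}f=\frac{\epsilon^m}{4m}.
\]
Consequently $\Prob(\bigcap_i\mathcal E_i\mid\mathcal R)\geq\epsilon^m/2$.

It remains to pass from the point $y$ to the whole subcube. Fix all hubs and their colors, and let $\varphi$ be the conditional probability of $\bigcap_i\mathcal E_i$. Divide $\{0,1\}^J$ into $2^m$ layers according to the coordinates $(\tau,1),\dots,(\tau,m)$. Every subcube from an earlier round lies within one layer. So before round $\tau$ the layers use disjoint sets of coins and evolve independently, with the same distribution. The $2^w$ points in the subcube of $(v,\tau,y)$ occupy the same position in $2^w$ different layers. Hence, by Jensen's inequality,
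\[
\Prob\big((v,\tau,y)\text{ is not blocked}\mid\mathcal R\big)=\Ex\big(\varphi^{2^w}\mid\mathcal R\big)\geq(\epsilon^m/2)^{2^w}\geq f.
\]
This proves Claim~\ref{clm:free}.

We can now define
\[
\pi_{v,\tau}=\frac{p\,2^{-w(v,\tau)}}{\Prob\big(v\text{ is ready in round $\tau$ and $(v,\tau,y)$ is not blocked}\big)}.
\]
The event in the denominator depends only on the hubs and on earlier coins. So Claim~\ref{clm:free} and \eqref{eq:ready} give \eqref{eq:inv} for round $\tau$. In particular $\pi_{v,\tau}\leq1$ for large $\Delta$, and the process is well defined.

\medskip\noindent\textbf{Step 3. The set $S$ and its coloring.}
Two bids of the same round \textit{clash} if their vertices are adjacent in $G$ and have no common hub, and their subcubes meet. A triple is \textit{accepted} if it is successful and clashes with no bid. Let $S$ be the set of vertices that have an accepted triple. Property~3 holds whenever $K\geq\max\{K_j,\Lambda,M+1\}$, and we take $K$ this large for every $j$.

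For Property~1, choose an accepted triple at each vertex of $S$, and consider an edge $uv$ of $G[S]$. If the two subcubes are disjoint, color $uv$ with a coordinate that is fixed to different values in them. Otherwise the two triples belong to the same round, since neither is blocked. As they do not clash, $u$ and $v$ have a common hub, and we give $uv$ the color of this hub. This coordinate is free in both subcubes.

In a component of color $c$, the coordinate $c$ is thus fixed at all vertices or free at all vertices. In the first case its values give a bipartition. In the second case each vertex has exactly one hub of color $c$, and adjacent vertices have the same one. The component then lies in $\Gamma(z)$ for a single hub $z$, so it has at most $K\Delta$ vertices. This proves Property~1.

\medskip\noindent\textbf{Step 4. The probability of belonging to $S$.}
Let $v$ be good. Given that $(v,\tau,y)$ is a bid, $(*)$ and \eqref{eq:inv} show that it clashes with another bid with probability at most
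\[
\Delta\cdot2^m\cdot\frac{2p}f=\frac{2^{m+1}T}{Mf}\leq\epsilon f.
\]
By \eqref{eq:inv} again, it is accepted with probability at least $(1-\epsilon)p2^{-w(v,\tau)}$. The expected number of pairs of coins at $v$ that both show heads is at most $\Lambda^2/\Delta^2$. So by inclusion and exclusion,
\begin{equation}\label{eq:inS}
\Prob(v\in S)\geq(1-\epsilon)2^Jp\sum_{\tau=1}^M2^{-w(v,\tau)}-\frac{\Lambda^2}{\Delta^2}.
\end{equation}
Let $x_i=|P_i|/\Delta$, with $x_i=0$ if there are fewer than $i$ parts. Then $\sum_ix_i\leq1$. We have $i>w(v,\tau)$ exactly when $\tau Tx_i\leq(1-\epsilon)M$, and this holds for at least $(1-\epsilon)M/(Tx_i+1)-1$ values of $\tau\in[M]$. Using $2^{-w}=\sum_{i>w}2^{-i}$, the Cauchy--Schwarz inequality and \eqref{eq:sT}, we obtain
\begin{align*}
\Delta p\sum_{\tau=1}^M2^{-w(v,\tau)}
&\geq(1-\epsilon)\sum_{i=1}^s\frac{2^{-i}}{x_i+1/T}-\frac TM\\
&\geq(1-\epsilon)\frac{\big(\sum_{i=1}^s2^{-i/2}\big)^2}{1+s/T}-\epsilon
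\ \geq\ (1-\epsilon)^2\gamma-\epsilon\ \geq\ (1-\epsilon)^3\gamma.
\end{align*}
For large $\Delta$, inequality \eqref{eq:inS} now gives $\Prob(v\in S)\geq(1-\epsilon)^5\gamma2^J/\Delta$, as required.
\end{proof}

To prove the main result of this section, we cover the graph by such sets in a bounded number of small steps.

\begin{theorem}\label{thm:lower}
For every $0<\epsilon<1$ there are $K$ and $r_0$ such that, for all $r\geq r_0$, every graph of maximum degree at most $(\gamma-\epsilon)2^r$ has a $K2^r$-tame $r$-edge coloring. In particular, $R_\Delta(C_n,r)>(\gamma-\epsilon)2^r$ for every odd $n>K2^r$.
\end{theorem}
\begin{proof}
Choose $0<\delta<1/2$ so small that
\begin{equation}\label{eq:delta}
(\gamma-\epsilon)\Big(\frac1{(1-\delta)^7\gamma}+2\delta\Big)\leq1.
\end{equation}
Let $J,k,K_0$ be the constants of Lemma~\ref{lem:key} for $\delta$, and put $\mu=(1-\delta)^6\gamma2^J$.

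\begin{claim}\label{clm:bite}
Let $d$ be sufficiently large and let $H$ be a graph with $\Delta(H)\leq d$. Then there are at most $\delta d/\mu+k$ vertex sets, each inducing a graph with a $K_0d$-tame $J$-edge coloring, whose removal leaves a graph of maximum degree at most $(1-\delta+\delta^2)d$.
\end{claim}

To see this, let $L$ be the least multiple of $k$ with $L\geq\delta d/\mu$. Apply Lemma~\ref{lem:key} to $H$ and $d$, and take $L/k$ samples of each of $S_1,\dots,S_k$, all independent. A given vertex lies in no sample with probability at most $e^{-L\mu/d}\leq1-\delta+\delta^2/2$.

Fix a vertex $v$, and call a sample \textit{heavy} if it contains more than $\log^2d$ neighbors of $v$. Let $Y_v$ count the neighbors of $v$ that lie in no sample other than heavy ones. By Property~3, a sample is heavy with probability at most $K_0^t/t!=d^{-\omega(1)}$, where $t=\lceil\log^2d\rceil$. Hence $\Ex Y_v\leq(1-\delta+\delta^2/2)d+o(1)$. Changing one sample changes $Y_v$ by at most $\log^2d$, so Theorem~\ref{thm:mcd} gives
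\[
\Prob\big(Y_v>(1-\delta+\delta^2)d\big)\leq\exp\big(-\Omega(d/\log^4d)\big).
\]
By Property~3, each of these events is mutually independent of all but $d^{O(1)}$ of the others. By Theorem~\ref{thm:lll}, there is an outcome in which none of them occurs. Since $v$ has at most $Y_v$ neighbors outside the samples, Claim~\ref{clm:bite} follows.

Now let $\Delta=(\gamma-\epsilon)2^r$ with $r$ large, and let $G$ have maximum degree at most $\Delta$. Apply the claim repeatedly, with $d=(1-\delta+\delta^2)^i\Delta$ for $i=0,1,\dots$, as long as $d>\delta\Delta$. The number of steps is bounded, and the total number of sets removed is at most
\[
\frac{\delta\Delta}{\mu(\delta-\delta^2)}+O(1)=\frac{\Delta}{(1-\delta)^7\gamma2^J}+O(1).
\]
The remaining graph has chromatic number at most $\delta\Delta+1$. So its vertices can be split into at most $\delta\Delta/2^J+2$ sets that induce $2^J$-colorable graphs, and each of these graphs is a union of $J$ bipartite graphs.

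By \eqref{eq:delta}, we have covered $V(G)$ by at most $2^{r-J}$ sets, each inducing a graph with a $K_0\Delta$-tame $J$-edge coloring. Tameness passes to subgraphs, so we may assume that the sets are disjoint. Use the same $J$ colors inside all of them. Assign distinct words of $\{0,1\}^{r-J}$ to the sets, and color an edge between two sets with a position in which their words differ. These $r-J$ further color classes are bipartite, so the whole coloring is $K_0\Delta$-tame. The theorem follows with $K=6K_0$.
\end{proof}

\begin{corollary}
There is a function $n_0(r)$ such that, uniformly over odd $n\geq n_0(r)$,
\[
R_\Delta(C_n,r)=\big(3+2\sqrt2-o(1)\big)2^r\qquad\text{as }r\to\infty.
\]
Moreover, $6\leq R_\Delta(C_n,2)\leq9$ for every sufficiently large odd $n$.
\end{corollary}
\begin{proof}
In view of Corollary~\ref{cor:upper} and Theorem~\ref{thm:lower}, only the lower bound for two colors remains. Given a graph of maximum degree at most $5$, split its vertices as in Theorem~\ref{thm:hst}. Color the edges between the two sets red and all other edges blue. This coloring is $b$-tame, so it has no monochromatic odd cycle longer than $b$.
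\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\appendix
\section{Proof of Lemma~\ref{lem:cov}}\label{app}
To \textit{explore from} a set, we first reveal the marks of its vertices. Then, $M$ times in succession, we reveal the marks of all neighbors of the active vertices found so far. This determines every event that is $M$-local at the set.

Let $\omega$ and $\tilde\omega$ be two independent assignments of marks. Explore from $A$ in $\omega$, and let $D$ be the set of vertices whose marks are revealed. Let $\omega'$ agree with $\tilde\omega$ on $D$ and with $\omega$ elsewhere. Whatever the outcome of the exploration, the conditional distribution of $\omega'$ is the original distribution of the marks. Therefore
\[
\Prob(\omega\in\mathcal E,\ \omega'\in\mathcal E')=\Prob(\mathcal E)\Prob(\mathcal E'),
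\]
and it suffices to bound the probability that exactly one of $\omega,\omega'$ lies in $\mathcal E'$.

In that case the explorations from $A'$ in $\omega$ and in $\omega'$ differ. Let $x$ be a first vertex at which they find different marks. Then $x\in D$, and $x$ is active in $\omega$ or in $\tilde\omega$. Moreover, $x$ is joined to each of $A$ and $A'$ by a path of length at most $M$ whose other vertices are active in $\omega$. Hence some $u\in A$ and $u'\in A'$ are joined by a path of length at most $2M$ all of whose vertices are active in $\omega$ or in $\tilde\omega$.

The vertices have this last property independently, each with probability at most $2\pi$. So for given $u$ and $u'$, such a path exists with probability at most $(2\pi)^2\kappa(u,u')$. Summing over $u\in A$ and $u'\in A'$ proves the lemma. \qed

\end{document}
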